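# Optimal Spectral Algorithms for General Models with Independent Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give general conditions under which linearizing the TAP equations produces an optimal spectral algorithm. The signal has any sub-Gaussian product prior. The observations are conditionally independent and may take values in any space. We assume that each observation is weak and that its likelihood ratio is, to leading order, a quadratic form in the signal. In every such model, one explicit matrix achieves strong detection and weak recovery as soon as an explicit operator has norm $\lambda>1$. When $\lambda<1$, low-degree tests fail. If moreover the prior is Gaussian and the log-likelihood is approximately quadratic, no estimator achieves weak recovery. For rotationally invariant models, our assumption on the likelihood is necessary for a low-degree hard phase to exist. The main tool is a matrix martingale that tracks the inverse of the TAP matrix. It gives sharp spectral bounds without Gaussianity, symmetry or a Dyson equation.

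## 1. Introduction

Many inference problems in high dimensions have a sharp threshold above which a spectral method finds the signal. This happens in principal component analysis [BBP], phase retrieval [LL, MM], multi-index models [KMP], and multi-view models [DHL, YSL]. The right matrix is often not the obvious one, and statistical physics offers a recipe for finding it: write down the TAP equations and linearize them at the uninformative fixed point.

The recipe has been justified one model at a time, with a new matrix and a new random matrix analysis in each case. After treating three two-view models, Du, Hu and Lepsveridze [DHL, §1.5] asked for general conditions on the model and the prior under which the recipe is optimal.

We answer this question for models with independent observations. Each observation contributes a symmetric matrix $T_\mu$, its *quadratic score*. The statistic and the threshold parameter are always

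$$H_s=I-\sum_\mu sT_\mu(I+sT_\mu)^{-1},\qquad \lambda=\Big\|B\mapsto\sum_\mu \mathbb E[T_\mu BT_\mu]\Big\|, \tag{1.1}$$

where $s$ is a scalar. The test asks whether $H_s$ is positive definite.

### 1.1. Model and problem formulation

The signal $\theta\in\mathbb R^d$ has law $\pi$. Its coordinates are independent, centered, of variance one and uniformly sub-Gaussian. Given $\theta$, the observations $y_1,\dots,y_N$ are independent with joint law $\mathbb P_\theta$. The planted law is $\mathbb P=\int\mathbb P_\theta\,d\pi$, and the null law is a product $\mathbb Q=\bigotimes_\mu Q_\mu$.

Under $\mathbb P_\theta$, the observation $y_\mu$ has density $L_\mu(\theta)$ with respect to $Q_\mu$. We fix a set $\Theta$ with $\pi(\Theta)\to1$ such that $\sup_{\theta\in\Theta}\|L_\mu(\theta)\|_{L^2(Q_\mu)}<\infty$ for each $d$.

We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the Euclidean, operator, Frobenius and $L^q$ norms. For a kernel $k(\theta,\theta')$, the norm $\|k\|_q$ is that of $k\mathbf 1_{\Theta\times\Theta}$ under $\pi\otimes\pi$. The constants $K\ge1$, $c\in(0,1]$, $C$ and $C_q$ do not depend on $d$. An event holds w.h.p. if its probability tends to one, and w.o.p. if its complement has probability $O(d^{-D})$ for every $D$, uniformly in the indices and deterministic vectors involved.

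#### 1.1.1. Quadratic scores

**Condition (Q).** There are $Q_\mu$-centered scalars $t_\mu(y_\mu)$ and $Q_\mu$-centered symmetric matrices $T_\mu(y_\mu)$ such that, if we write

$$L_\mu(\theta)=1+t_\mu+\tfrac12\theta^\top T_\mu\theta+R_\mu(\theta),\qquad r(\theta,\theta')=\sum_\mu\mathbb E_{\mathbb Q}R_\mu(\theta)R_\mu(\theta'),$$

then:

- **(Q1)** $\sum_\mu\mathbb E_{\mathbb Q}t_\mu^2\le K$, and $\sum_\mu\mathbb E_{\mathbb Q}\langle T_\mu,B\rangle^2\le \frac Kd\|B\|_F^2$ for every matrix $B$.
- **(Q2)** $\|r\|_q\to0$ for every fixed $q$.

The operator $\mathcal K(B)=\sum_\mu\mathbb E_{\mathbb Q}T_\mu BT_\mu$ is self-adjoint on $\mathbb R^{d\times d}$. Let $(\lambda_j,P_j)$ be its eigenpairs, with the $P_j$ orthonormal. By the Perron–Frobenius theorem for completely positive maps [EH], $\|\mathcal K\|$ is its largest eigenvalue and equals $\lim_j\|\mathcal K^j(I)\|^{1/j}$. We assume that $\|\mathcal K\|\to\lambda$ as $d\to\infty$.

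#### 1.1.2. Weak observations

Let $T_1,\dots,T_N$, with $N\le d^K$, be independent symmetric random matrices with means $m_\mu$, and put $\xi_\mu=T_\mu-m_\mu$. We call the family *regular* if there are random matrices $Y_\mu\succeq0$ with $-Y_\mu\preceq\xi_\mu\preceq Y_\mu$, the pairs $(T_\mu,Y_\mu)$ being independent, such that for all unit vectors $u,v$ and all $q$:

- **(R1)** $\|\operatorname{Tr}Y_\mu\|_q\le C_q$ and $\sum_\mu\mathbb E[(\operatorname{Tr}Y_\mu)Y_\mu]\preceq KI$.
- **(R2)** $\|u^\top Y_\mu u\|_q\le C_qd^{-c}$ and $\sum_\mu m_\mu^2\preceq Kd^{-c}I$.
- **(R3)** $\sum_\mu\mathbb E(u^\top\xi_\mu v)^2\le K/d$.

Informally, one observation sees a bounded number of directions and says little about any fixed direction. The matrices may have norm of order one, and their entries may be dependent.

**Condition (R).** Under $\mathbb Q$, and under $\mathbb P_\theta$ uniformly in $\theta\in\Theta$, the scores form a regular family, and for each $\delta>0$ they satisfy $T_\mu\succeq-(1+\delta)I$ w.o.p.

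#### 1.1.3. Two families of examples

**Family A: nonlinear multi-view models.** Fix any number of views, of dimensions $p_v$ with $N/p_v\to\tau_v\in(0,\infty)$. There are $h$ hidden directions, and direction $a$ belongs to view $v(a)$. Write $\theta=(\theta^1,\dots,\theta^h)$ with $\theta^a\in\mathbb R^{p_{v(a)}}$. Let $V$ be the matrix whose $a$-th column is $\theta^a/\sqrt{p_{v(a)}}$, placed in view $v(a)$, and let $W=V(V^\top V)^{-1/2}$.

An observation consists of a label $\omega$ and the concatenation $x=(x^v)_v$ of the views. Under $\mathbb Q$ these are independent, $\omega$ has a fixed law, and $x$ is standard Gaussian. The likelihood ratio is $\ell(\omega,W^\top x)$, where $\ell\ge0$ is any fixed function such that, for $g\sim\mathcal N(0,I_h)$,

$$\mathbb E_g\ell(\omega,g)=1,\qquad \mathbb E_g[\ell(\omega,g)g]=0,\qquad \mathbb E\ell^2<\infty .$$

Put $F(\omega)=\mathbb E_g[\ell(\omega,g)gg^\top]-I_h$. This family contains linear and nonlinear CCA, non-Gaussian component analysis, noisy phase retrieval and multi-index models.

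**Family B: multi-view Wigner models.** Write $\theta=(\theta_1,\dots,\theta_n)$ with $\theta_i\in\mathbb R^h$, and fix finitely many symmetric $h\times h$ matrices $A_l$. For $i<j$ we observe $y_{ijl}=\theta_i^\top A_l\theta_j/\sqrt n+z_{ijl}$, with independent standard Gaussian noise. The null is pure noise.

#### 1.1.4. Statistical questions

- A test achieves *strong detection* if its errors under $\mathbb P$ and $\mathbb Q$ both tend to zero.
- An estimator achieves *weak recovery* if it outputs a subspace $E$ of bounded dimension with $|\Pi_E\theta|^2\ge\delta d$ w.h.p., for a constant $\delta>0$. Subspaces are needed when the model has continuous symmetries.
- A function in $L^2(\mathbb Q)$ has *coordinate degree* at most $D$ if it is a sum of functions that each depend on at most $D$ observations [Kun]. This class contains the polynomials of degree $D$ in the data, and allows arbitrary preprocessing of each observation.
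- A function $\varphi$ *strongly separates* $\mathbb P$ from $\mathbb Q$ if $\operatorname{Var}_{\mathbb P}\varphi+\operatorname{Var}_{\mathbb Q}\varphi=o\big((\mathbb E_{\mathbb P}\varphi-\mathbb E_{\mathbb Q}\varphi)^2\big)$.

Let $\mathrm{Adv}_D(\mathbb P)$ be the supremum of $\mathbb E_{\mathbb P}\varphi/\|\varphi\|_{L^2(\mathbb Q)}$ over functions of coordinate degree at most $D$.

### 1.2. Main results

**Theorem 1.1 (Informal).** *Consider any model satisfying (Q) and (R).*

- *If $\lambda>1$, the matrix (1.1) achieves strong detection and weak recovery.*
- *If $\lambda<1$, low-degree tests fail. If also the prior is Gaussian and the log-likelihood is approximately quadratic, weak recovery is impossible.*

We now give the precise statements.

**Theorem 1.2 (Spectral algorithm).** *Assume (Q), (R) and $\lambda>1$, and fix $s\in(\lambda^{-1},\lambda^{-1/2})$. There is a constant $\eta>0$ for which the following hold.*

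*(i) Under $\mathbb Q$, w.o.p. $H_s\succ0$. Under $\mathbb P$, w.h.p. $\lambda_{\min}(H_s)\le-\eta$.*

*(ii) Let $\hat v$ be a unit eigenvector of $H_s$ for its smallest eigenvalue. Then $E=\operatorname{span}\{P_j^\top\hat v:\lambda_j\ge1\}$ has dimension at most $K^2$, and $|\Pi_E\theta|^2\ge\eta d/K^4$ w.h.p.*

Given the scores and $\mathcal K$, the algorithm runs in polynomial time. If only one eigenvalue of $\mathcal K$ is at least $1$, the estimator is a single vector.

**Theorem 1.3 (Low-degree lower bound).** *Assume (Q) and $\lambda<1$. Let $D=D(d)$ satisfy $\max_{2\le q\le D+1}\|r\|_q/q\to0$. If the prior is not Gaussian, assume also that $D\le d^{1/15}$. Then no function of coordinate degree at most $D$ strongly separates $\mathbb P$ from $\mathbb Q$.*

By (Q2), some $D\to\infty$ is always allowed.

Some restriction on the algorithm is unavoidable here, since sparse priors have statistical–computational gaps. The next result gives a general reason why other models have no gap. For a set $\mathcal B$ of boundedly many symmetric matrices of norm at most one, put

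$$\Sigma_a=\{\vartheta:\ \|\vartheta\|_\infty\le d^a,\ |\vartheta^\top B\vartheta-\operatorname{Tr}B|\le d^{1-a}\text{ for all }B\in\mathcal B\}.$$

Call the model *conjugate* if it has the following three properties.

- The prior is Gaussian.
- For some $\delta>0$, $I+T_\mu\succeq\delta I$ w.o.p. under $\mathbb P_\theta$, for $\theta\in\Theta$.
- For some $\mathcal B$ and every small $a>0$, w.h.p. under $\mathbb P$ the function $\vartheta\mapsto\sum_\mu\log L_\mu(\vartheta)-\frac12\vartheta^\top(I-H_1)\vartheta$ varies by at most $d^{1-a/2}$ on $\Sigma_a$.

**Theorem 1.4 (Information-theoretic lower bound).** *Consider a conjugate model satisfying (Q) and (R), with $\lambda<1$. Every unit vector $\hat w$ computed from the data satisfies $\langle\hat w,\theta\rangle^2/d\to0$ in probability.*

In the presence of rotational symmetry, (Q) is forced. Call a model *invariant* if:

- its observations are identically distributed, with $N\to\infty$;
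- $\theta$ is Gaussian and consists of a fixed number of blocks $\theta^v$, of dimensions $d_v\asymp d$;
- $L_\mu(-\theta)=L_\mu(\theta)$, and $\mathbb E_{\mathbb Q}L_\mu(\theta)L_\mu(\theta')$ is a continuous function of the overlaps $\langle\theta^v,\theta'^v\rangle/(|\theta^v||\theta'^v|)$.

**Theorem 1.5 (Necessity).** *Suppose an invariant model has $\sup_D\limsup_d\mathrm{Adv}_D(\mathbb P)<\infty$. Then for every fixed $\alpha>0$, the same model with $\lceil\alpha N\rceil$ observations satisfies (Q).*

So if an invariant model has a low-degree hard phase and its scores satisfy (R), that phase ends exactly at the TAP threshold.

**Corollary 1.6.** *Families A and B satisfy (Q) and (R).*

*(a) In Family A, $\lambda$ is the spectral radius of the map*

$$(b_{aa'})\mapsto\big(\tau_{v(a)}\mathbf 1_{v(a)=v(a')}\,\mathbb E[FbF]_{aa'}\big)$$

*on $h\times h$ matrices. Theorem 1.3 applies with $D=d^{1/15}$, and with any $D=o(d)$ for the Gaussian prior. The model is conjugate if the prior is Gaussian and $W^\top x$ given $\omega$ is Gaussian, with $\|F\|\le1-\delta$.*

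*(b) In Family B, $\lambda$ is the spectral radius of $b\mapsto\sum_lA_lbA_l$. Theorem 1.3 applies with $D=d^{1/15}$. The model is conjugate if the prior is Gaussian.*

For two-view CCA this gives $\lambda=\rho^2\sqrt{\tau_1\tau_2}$. Taking $A_1=\alpha uu^\top$ and $A_2=\beta u'u'^\top$, for unit vectors with $\langle u,u'\rangle=\rho$ and $\alpha,\beta<1$, gives $\lambda>1$ exactly when $\alpha^2\beta^2\rho^4>(1-\alpha^2)(1-\beta^2)$. These are the CCA and Wigner thresholds of [DHL].

Part (a) also determines the threshold under arbitrary nonlinear dependence among any number of views and a label. Moreover, (Q) and (R) are preserved when a fixed number of data sets about the same $\theta$ are pooled, and the operators $\mathcal K$ simply add.

### 1.3. Related work and connections to our approach

Optimal spectral methods for single-index models were found in [LL, MM] and related to the TAP Hessian in [MKLZ]. Multi-index models were treated in [KZM, DDMKL], and for noncommuting weights in [KMP]. Inhomogeneous Wigner models were treated in [MKK, BCSvH], and multi-view models in [DHL, YSL]. Most of these works compute exact outlier locations or overlaps, which we do not. Their proofs use the structure of the model, through Gaussian comparison, state evolution, Dyson equations or intrinsic freeness. The general universality theory of [BvH] requires summands of small norm, whereas our summands can have norm of order one.

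The form of $H_1$ has several ancestors. It is the precision matrix of expectation propagation [Min] at its trivial fixed point. Inverse local covariances also appear in the Bethe Hessian [WF, SKZ] and in the optimal preprocessing of [DDMKL, KMP]. The factor $s$ adapts the idea in [DHL] of evaluating the TAP matrix at the critical correlation. Our contribution is that this one formula works without any structural assumption on the observations.

Following a resolvent as summands are added is the idea behind the barrier method [BSS]. Controlling a matrix process through traces of its powers is familiar from stochastic localization [Eld]. We have not seen the exact martingale of Section 3 used for this purpose. Lemma 4.1 uses the iterated Khintchine argument for matrix chaos; see [BLNvH]. Theorem 1.3 starts from Kunisky's bound on the coordinate advantage [Kun]. Harmonic decompositions like the one in Appendix B were applied to single-index models in [JKMS].

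### 1.4. Proof outline

Section 2 explains where (1.1) comes from. Section 3 is the core of the paper. We reveal the observations in random order and approximate the inverse of the TAP matrix by the martingale $G\mapsto G+G\xi G$. Below threshold this martingale does not blow up, so the TAP matrix is positive definite and its inverse is isotropically close to $I$.

Section 4 shows that $\sum_\mu\mathbb E_\theta T_\mu$ has the same large eigenvalues as $\mathcal K$. Section 5 combines these two facts to prove Theorem 1.2, and Section 6 proves the lower bounds. The appendices prove Corollary 1.6 and Theorem 1.5.

### 1.5. Extensions and open questions

Our general lower bound concerns detection by low-degree functions. We prove impossibility of recovery only for conjugate models, and a low-degree recovery bound under (Q) alone remains open.

Condition (R2) excludes graphs of bounded degree, and independence excludes orthogonally invariant designs. The algorithm also uses the model in order to compute the scores. Theorem 3.1, however, applies to any regular statistic, including a misspecified score.

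## 2. TAP motivation for the general statistic

This section is heuristic and is not used in the proofs.

Take a Gaussian prior, let $Q_\mu$ be the marginal law of $y_\mu$, and suppose the likelihood is even and depends only on the direction of $\theta$. Put $C_\mu=\mathbb E[\theta\theta^\top\mid y_\mu]$. The projection of $L_\mu$ onto quadratic polynomials in $\theta$ is $1+\frac12\theta^\top(C_\mu-I)\theta$. So the natural score is $T_\mu=C_\mu-I$.

At the uninformative fixed point, each observation sees the prior as its cavity distribution. It therefore adds $C_\mu^{-1}-I$ to the precision matrix, and the total precision is

$$I+\sum_\mu(C_\mu^{-1}-I)=H_1 .$$

Replacing $T_\mu$ by $sT_\mu$ gives noise of strength $s^2\lambda$ and signal of strength $s\lambda$. When $\lambda>1$, we can choose $s$ with $s^2\lambda<1<s\lambda$.

For CCA with rows $U_\mu,V_\mu$ of nearly unit length, the score has off-diagonal block $\rho U_\mu V_\mu^\top$. With $\kappa=s\rho$, this gives

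$$H_s\approx I-\frac{\kappa}{1-\kappa^2}\begin{pmatrix}-\kappa U^\top U&U^\top V\\V^\top U&-\kappa V^\top V\end{pmatrix}.$$

At $s=\lambda^{-1/2}$ we recover the matrix of [DHL] together with its edge $(1-\kappa^2)/\kappa$.

## 3. Smallest eigenvalue bounds

Write $f(x)=x/(1+x)$. This section concerns an arbitrary regular family, with no statistical model behind it.

**Theorem 3.1.** *Let $(T_\mu)$ be regular, and put $\mathcal K_0(B)=\sum_\mu\mathbb E\,\xi_\mu B\xi_\mu$. Suppose that $\|\mathcal K_0\|\le1-\delta$ and that $I+T_\mu\succeq\delta I$ w.o.p. Define*

$$H^\circ=I-\sum_\mu f(T_\mu)+\sum_\mu m_\mu .$$

*Then for every $\epsilon>0$ and all deterministic unit vectors $u,v$, w.o.p. $H^\circ\succ0$ and*

$$\|(H^\circ)^{-1}\|\le d^\epsilon,\qquad |u^\top((H^\circ)^{-1}-I)v|\le d^{-c/4},\qquad |(H^\circ)^{-1}u|^2\le2+K/\delta .$$

### 3.1. The martingale

Put $\mathcal K_\mu(B)=\mathbb E\,\xi_\mu B\xi_\mu$ and $\Gamma_\mu=\mathbb E[(\operatorname{Tr}Y_\mu)Y_\mu]$. Whenever $-Y\preceq\xi\preceq Y$, we can write $\xi=Y^{1/2}JY^{1/2}$ with $\|J\|\le1$. Hence $\xi^2\preceq(\operatorname{Tr}Y)Y$, and (R1)–(R2) give

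$$\mathcal K_\mu(I)\preceq\Gamma_\mu,\qquad\|\Gamma_\mu\|\le Cd^{-c},\qquad\big\||\xi_\mu u|\big\|_q\le C_qd^{-c/2}|u| .$$

For symmetric $A$, let $\eta(A,Y)$ be the largest absolute entry of $A$ in a measurably chosen eigenbasis of $Y$. With $\eta=\eta(A,Y)$,

$$\|Y^{1/2}AY^{1/2}\|\le\eta\operatorname{Tr}Y,\qquad|\operatorname{Tr}AY|\le\eta\operatorname{Tr}Y,\qquad\xi A\xi\preceq\eta(\operatorname{Tr}Y)Y. \tag{3.1}$$

Let $P=\sum_{j\ge0}\mathcal K_0^j(I)$, so that $P-\mathcal K_0(P)=I$. By (R3), $\mathcal K_0(B)\preceq\frac Kd(\operatorname{Tr}B)I$ for $B\succeq0$. Also $\operatorname{Tr}\mathcal K_0^j(I)\le d(1-\delta)^j$. Therefore

$$I\preceq P\preceq(1+K/\delta)I .$$

Set $\Lambda=d^{c/100}$ and $\gamma=d^{-c/3}$. Let $\sigma$ be an independent uniform permutation of $[N]$, and put $\zeta_t=\xi_{\sigma(t)}$ and $Z_t=Y_{\sigma(t)}$. Let $\mathcal F_t$ be generated by $(\sigma(i),\zeta_i,Z_i)_{i\le t}$. Define

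$$G_0=I,\qquad G_t=G_{t-1}+g_t\zeta_tg_t,\qquad g_t=G_{t-1}\mathbf 1_{t\le\tau},$$

where $\tau$ is the first time at which $\|G_t\|>\Lambda$. Then $G_t$ is a martingale, and $g_t$ is predictable with $\|g_t\|\le\Lambda$.

To control $G_t^2$ we insert a decreasing weight. Put

$$D_\mu=\mathcal K_\mu(P)+\gamma\Gamma_\mu,\qquad B_t=P-\sum_{i\le t}D_{\sigma(i)} .$$

Then $\|D_\mu\|\le Cd^{-c}$ and $(1-K\gamma)I\preceq B_t\preceq P$. With $\Pi_t=g_tB_tg_t$, define a second martingale by $X_0=0$ and

$$X_t-X_{t-1}=g_t\zeta_t\Pi_t+\Pi_t\zeta_tg_t+g_t\big(\zeta_t\Pi_t\zeta_t-\mathcal K_{\sigma(t)}(\Pi_t)\big)g_t .$$

These increments are centered given $\mathcal F_{t-1}$ and $\sigma(t)$.

**Lemma 3.2.** *Let $A_t$ be $G_t-I$ or $X_t$. For deterministic unit vectors $u,v$, w.o.p. $\max_t|u^\top A_tv|\le\gamma/2$. Let $(\xi'_\mu,Y'_\mu)$ be independent copies of $(\xi_\mu,Y_\mu)$. Then w.o.p., for all $t$ and $\mu$, both $\eta(A_{t-1},Y'_\mu)$ and $\eta(A_{t-1},Z_t)$ are at most $\gamma/2$.*

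*Proof.* Suppose martingale differences $h_t$ satisfy $\mathbb E[h_t^2\mid\mathcal F_{t-1}]\le\phi^2/(N-t+1)$ and $\|h_t\|_q\le C_q\phi$ for all $q$. The Burkholder–Rosenthal inequality [Bur] gives

$$\Big\|\max_t\Big|\sum_{i\le t}h_i\Big|\Big\|_q\le C_q'\phi\big(\sqrt{1+\log N}+N^{1/q}\big).$$

By Markov's inequality with large $q$, it suffices to check these two conditions with $\phi=\Lambda^5d^{-c/2}$.

Given $\mathcal F_{t-1}$, the index $\sigma(t)$ is uniform among $N-t+1$ unused indices. So for the first condition it suffices to bound by $\phi^2$ the sum, over all possible values $\mu$ of $\sigma(t)$, of the second moments. Write $g=g_t$, $a=gu$ and $b=gv$. Three kinds of terms occur.

- The term $a^\top\xi_\mu b$ has summed second moment at most $K\Lambda^4/d$, by (R3).
- The term $a^\top\xi_\mu g(B_{t-1}-D_\mu)b$ has summed second moment at most $C\Lambda^6(d^{-1}+d^{-2c})$. Here we use (R3) for the part with $B_{t-1}$, and $\sum_\mu\mathbb E|\xi_\mu a|^2\le K|a|^2$ for the part with $D_\mu$.
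- The term $a^\top\xi_\mu\Pi_t\xi_\mu b$ is at most $C\Lambda^2|\xi_\mu a||\xi_\mu b|$. Since $|\xi_\mu b|^2\le\Lambda^3d^{-c}$ w.o.p., its summed second moment is at most $C\Lambda^9d^{-c}$.

In each case, the moment bounds on $|\xi_\mu a|$ and $|\xi_\mu b|$ give the second condition. This proves the first claim.

For the second claim, condition on $Y'_\mu$ and take a union bound over pairs of its eigenvectors, and over $t$ and $\mu$. Finally, $(A_{t-1},Z_t)$ has the same law as $(A_{t-1},Y'_{\sigma(t)})$. ∎

### 3.2. No blow-up below threshold

**Lemma 3.3.** *W.o.p., $(1-K\gamma)G_t^2\preceq P+X_t+\gamma I$ for all $t\le\min(\tau,N)$.*

*Proof.* Put $S_t=G_tB_tG_t$, so that $S_0=P$. Fix $t\le\tau$, and write $\mu=\sigma(t)$ and $g=g_t$. Expanding $G_t=g+g\zeta_tg$ gives

$$S_t=S_{t-1}-gD_\mu g+g\mathcal K_\mu(\Pi_t)g+X_t-X_{t-1}.$$

Since $\Pi_t\preceq S_{t-1}$,

$$S_t\preceq S_{t-1}+X_t-X_{t-1}+g\big[\mathcal K_\mu(S_{t-1}-P)-\gamma\Gamma_\mu\big]g. \tag{3.2}$$

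Let $\eta'=\eta(X_{t-1},Y'_\mu)$, and let $\mathbb E'$ average over the independent copy. By (3.1),

$$\mathcal K_\mu(X_{t-1})\preceq\tfrac\gamma2\Gamma_\mu+\mathbb E'\big[\eta'\mathbf 1_{\eta'>\gamma/2}(\operatorname{Tr}Y'_\mu)^2\big]I .$$

The variable $\eta'$ has polynomially bounded moments. So by Lemma 3.2 and Cauchy–Schwarz, the last coefficient has expectation $O(d^{-D})$ for every $D$. Hence w.o.p. it is at most $1/(Nd)$ for all $t$ and $\mu$.

On this event we show by induction that $S_t\preceq P+X_t+\frac{t\Lambda^2}{Nd}I$. The last coefficient is at most $\gamma/2$, so the hypothesis at time $t-1$ gives

$$\mathcal K_\mu(S_{t-1}-P)\preceq\mathcal K_\mu(X_{t-1})+\tfrac\gamma2\mathcal K_\mu(I)\preceq\gamma\Gamma_\mu+\tfrac1{Nd}I .$$

Substituting into (3.2) closes the induction. Finally, $S_t\succeq(1-K\gamma)G_t^2$. ∎

We will use the matrix Chernoff inequality [Tr1, Tr2]. Consider positive semidefinite summands of norm at most $R$, either independent or sampled without replacement. If their sum has mean of norm at most $m$, then its norm exceeds $x\ge6m$ with probability at most $d\,2^{-x/R}$.

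**Lemma 3.4.** *For every even $p\ge4$, $\mathbb E\operatorname{Tr}G_N^p\le C_pd^2$. Hence w.o.p. $\tau>N$ and $\|G_N\|\le d^\epsilon$.*

*Proof.* Drop the index $t$ from $g_t,\zeta_t,Z_t$, and put $\nu_b=\operatorname{Tr}(Z|g|^b)$. In the expansion of $\operatorname{Tr}(g+g\zeta g)^p$, a term with $j\ge2$ factors $\zeta$ has the form

$$\operatorname{Tr}\prod_{i=1}^j(g^{b_i}\zeta),\qquad b_i\ge2,\qquad\sum_i(b_i-2)=p-j .$$

Writing $\zeta=Z^{1/2}JZ^{1/2}$ bounds it by $\prod_i\nu_{b_i}$. The sequence $\nu_b$ is log-convex. So, with $\vartheta=(p-j)/(p-2)\in[0,1]$,

$$\prod_i\nu_{b_i}\le\nu_2^{\,j-\vartheta}\nu_p^{\,\vartheta}=(\nu_2\nu_p)^\vartheta(\nu_2^{\,p})^{1-\vartheta}\le\nu_2\nu_p+\nu_2^{\,p}.$$

The terms with $j=1$ are centered. Lemmas 3.2 and 3.3, with (3.1), give $\nu_2\le C\operatorname{Tr}Z$ w.o.p.

The unused indices at step $t$ form a uniform random subset of size $N-t+1$. Applying the Chernoff inequality to the matrices $\Gamma_\mu$ shows that w.o.p.

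$$\mathbb E[(\operatorname{Tr}Z_t)Z_t\mid\mathcal F_{t-1}]\preceq\beta_tI,\qquad\beta_t=\frac{6K}N+\frac{Cd^{-c}\log^2d}{N-t+1}.$$

All quantities involved have polynomially bounded moments, so the exceptional events contribute $O(d^{-D})$ for every $D$. Therefore

$$\mathbb E\operatorname{Tr}G_t^p\le(1+C_p\beta_t)\,\mathbb E\operatorname{Tr}G_{t-1}^p+C_p\mathbb E(\operatorname{Tr}Z_t)^p+C_pd^{-K}.$$

We have $\sum_t\beta_t\le6K+o(1)$. By (R1),

$$\sum_t\mathbb E(\operatorname{Tr}Z_t)^p\le d\sum_\mu\mathbb E(\operatorname{Tr}Y_\mu)^2+1\le Kd^2+1 .$$

Iterating the recursion proves the first claim. If $\tau\le N$ then $\|G_N\|>\Lambda$, so the second claim follows from Markov's inequality. ∎

### 3.3. Proof of Theorem 3.1

We work on the events of the preceding lemmas. By (R1), truncation and the Chernoff inequality, we may also assume that

$$\operatorname{Tr}Y_\mu\le\Lambda\ \text{ for all }\mu,\qquad\Big\|\sum_\mu(\operatorname{Tr}Y_\mu)Y_\mu\Big\|\le\Lambda .$$

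Since $\|m_\mu\|\to0$, we may assume $I+\xi_\mu\succeq\frac\delta2I$.

**Step 1: inverting one update.** Suppose $g=G_{t-1}\succ0$, and put $A=g-I$ and $\tilde A=Z^{1/2}AZ^{1/2}$. By Lemma 3.2, $\|\tilde A\|\le\gamma\operatorname{Tr}Z$. Since $f(\zeta)=\zeta-\zeta(I+\zeta)^{-1}\zeta$, we can write $f(\zeta)=Z^{1/2}J'Z^{1/2}$ with $\|J'\|\le C\Lambda$. In particular $\|J'\tilde A\|\le1/2$.

For $x\in[0,1]$, let $g_x=I+xA\succ0$. The matrix

$$I+\zeta g_x=(I+\zeta)(I+xf(\zeta)A)$$

is invertible. It is similar to the symmetric matrix $I+g_x^{1/2}\zeta g_x^{1/2}$, which is positive definite at $x=0$ and hence at $x=1$. It follows that $G_t\succ0$. Moreover,

$$g^{-1}-G_t^{-1}=(I+\zeta g)^{-1}\zeta=Z^{1/2}(I+J'\tilde A)^{-1}J'Z^{1/2}.$$

So the symmetric matrix $g^{-1}-G_t^{-1}-f(\zeta)$ lies between $\pm C\Lambda^2\gamma(\operatorname{Tr}Z)Z$. Summing over $t$ gives

$$\Big\|G_N^{-1}-I+\sum_\mu f(\xi_\mu)\Big\|\le C\Lambda^3\gamma .$$

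**Step 2: restoring the means.** For $T=\xi+m$, the resolvent identity gives

$$f(T)-f(\xi)-m=-f(T)m-(I+T)^{-1}mf(\xi). \tag{3.3}$$

We have $|f(T)u|\le C|Tu|$, $|f(\xi)u|\le C|\xi u|$ and $(I+T)^{-1}=I-f(T)$. So the quadratic form of (3.3) at a unit vector $u$ is at most

$$C\big(|\xi u||mu|+|mu|^2+\|m\||\xi u|^2\big)$$

in absolute value. Sum over $\mu$, using $\sum_\mu|\xi_\mu u|^2\le\Lambda$ and (R2). The total is at most $C\Lambda d^{-c/2}$, uniformly in $u$.

**Step 3: conclusion.** We have shown that $\|H^\circ-G_N^{-1}\|\le C\Lambda^3\gamma$, while $0\prec G_N\preceq\Lambda I$. Hence $H^\circ\succ0$ and

$$\|(H^\circ)^{-1}-G_N\|\le C\Lambda^5\gamma=o(d^{-c/4}).$$

The three bounds now follow from Lemmas 3.4, 3.2 and 3.3, respectively. ∎

**Corollary 3.5.** *In the setting of Theorem 3.1, let $B$ be deterministic and symmetric, with $\|B\|_F\le C$ and $\lambda_{\max}(B)\le1-2\delta'$ for a constant $\delta'\in(0,1/2)$. Then w.o.p. $H^\circ-B\succeq\delta'H^\circ$.*

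*Proof.* Let $B_1$ be the part of $B$ with eigenvalues above $d^{-c/20}$. It has rank at most $C^2d^{c/10}$, and $B\preceq B_1+d^{-c/20}I$. Applying the isotropic bound to the eigenvectors of $B_1$ gives

$$\lambda_{\max}\big((H^\circ)^{-1/2}B(H^\circ)^{-1/2}\big)\le\|B_1^{1/2}(H^\circ)^{-1}B_1^{1/2}\|+d^{-c/20}\|(H^\circ)^{-1}\|\le1-2\delta'+o(1).\qquad∎$$

## 4. Analysis of the signal matrix

Assume (Q), and let $\mathcal C(B)=\sum_\mu\mathbb E_{\mathbb Q}\langle T_\mu,B\rangle T_\mu$. The signal matrix $M=\sum_\mu\mathbb E_\theta T_\mu$ decomposes as

$$M=M_0+M_2+\sum_\mu\mathbb E_{\mathbb Q}R_\mu(\theta)T_\mu,\qquad M_0=\sum_\mu\mathbb E_{\mathbb Q}t_\mu T_\mu,\qquad M_2=\tfrac12\mathcal C(\theta\theta^\top).$$

By (Q1), $\|\mathcal C\|\le K/d$. So both $M_0$ and $\mathcal C(I)$ have Frobenius norm at most $K/\sqrt d$ and trace at most $K$ in absolute value.

The operators $\mathcal C$ and $\mathcal K$ are two rearrangements of one tensor:

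$$\mathsf C_{aba'b'}=\sum_\mu\mathbb E_{\mathbb Q}(T_\mu)_{ab}(T_\mu)_{a'b'}=\sum_j\lambda_j(P_j)_{aa'}(P_j)_{bb'} .$$

Thus $\sum_j\lambda_j^2=\|\mathcal C\|_{\rm HS}^2\le K^2$. Also (Q1) gives $\|\mathcal K(uv^\top)\|\le K/d$ for unit $u,v$. By the singular value decomposition, $\|\mathcal K(B)\|\le K\|B\|_F/\sqrt d$, and therefore

$$\|P_j\|\le\frac K{|\lambda_j|\sqrt d}. \tag{4.1}$$

**Lemma 4.1.** *Let $\mathcal J=\{j:|\lambda_j|>d^{-1/10}\}$ and $u_j=P_j\theta$. W.h.p., the Gram matrix of $(u_j)_{j\in\mathcal J}$ is within $o(1)$ of the identity in operator norm, and*

$$\Big\|M_2-\sum_{j\in\mathcal J}\lambda_ju_ju_j^\top\Big\|=o(1).$$

*Proof.* We have $|\mathcal J|\le K^2d^{1/5}$, and $\|P_j\|\le Kd^{-2/5}$ for $j\in\mathcal J$. The inner product $\langle u_i,u_j\rangle$ has mean $\delta_{ij}$ and variance at most $C\|P_i^\top P_j\|_F^2\le Cd^{-4/5}$. Summing over $i,j\in\mathcal J$ proves the first claim.

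Define

$$\mathsf C'_{aba'b'}=\mathsf C_{aba'b'}-\sum_{j\in\mathcal J}\lambda_j\big[(P_j)_{aa'}(P_j)_{bb'}+(P_j)_{ab'}(P_j)_{ba'}\big].$$

This tensor is symmetric in $a,b$ and in $a',b'$. The matrix we must bound is $\frac12\sum_{a',b'}A_{a'b'}\theta_{a'}\theta_{b'}$, where $A_{a'b'}=(\mathsf C'_{aba'b'})_{a,b}$. Its mean is $\frac12\mathcal C(I)-\sum_{\mathcal J}\lambda_jP_jP_j^\top$, which has norm $O(d^{-1/2})$.

We bound two flattenings of $\mathsf C'$.

- As a matrix with rows $(a,a')$ and columns $(b,b')$, it has norm at most $d^{-1/10}+\sum_{\mathcal J}|\lambda_j|\|P_j\|^2=O(d^{-1/10})$.
- As a matrix with rows $a$ and columns $(b,a',b')$, it has norm at most $K/\sqrt d+2\sum_{\mathcal J}|\lambda_j|\|P_j\|=O(d^{-3/10})$. Here we used $\sum_b\|\mathcal C(ue_b^\top)\|_F^2\le K^2/d$ for unit $u$.

Let $\chi_i$ be independent centered subexponential variables, and let $E_i$ be rectangular matrices, all of polynomial size and number. Symmetrization and the matrix Khintchine inequality [Ver] give

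$$\mathbb E\Big\|\sum_i\chi_iE_i\Big\|\le C\log^2d\cdot\max\Big(\Big\|\sum_iE_iE_i^\top\Big\|,\Big\|\sum_iE_i^\top E_i\Big\|\Big)^{1/2}. \tag{4.2}$$

This bounds the diagonal part $\sum_{a'}A_{a'a'}(\theta_{a'}^2-1)$ by $C\log^2d$ times the second flattening.

For the off-diagonal part, decoupling [dlPG] lets us replace $\theta_{b'}$ by an independent copy $\tilde\theta_{b'}$, at the cost of a constant factor. We may then put the diagonal terms back, bounding them as before. Apply (4.2) in $\theta$, with $\tilde\theta$ fixed. The resulting bound is the norm of $\sum_{b'}\tilde\theta_{b'}\mathsf C'_{aba'b'}$, viewed as a matrix with rows $(a,a')$ and columns $b$. Apply (4.2) again, in $\tilde\theta$. By symmetry, the two norms that appear are the two flattenings above. The expected norm is therefore $O(d^{-1/10}\log^4d)$. ∎

Let $\Theta'\subseteq\Theta$ be the set on which the conclusions of Lemma 4.1 hold and

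$$\|M_2\|_F\le K,\qquad|\operatorname{Tr}M_2|+|\theta^\top M_0\theta|\le3K,\qquad\max_a|M_2e_a|\le d^{-0.45}. \tag{4.3}$$

We claim that $\pi(\Theta')\to1$. The first bound holds when $|\theta|^2\le2d$. The second follows from Chebyshev's inequality, since $\operatorname{Tr}M_2=\frac12\theta^\top\mathcal C(I)\theta$. For the third, the entry $(M_2)_{ab}=\frac12\theta^\top\mathcal C(e_ae_b^\top)\theta$ is w.o.p. within $d^{-0.99}$ of $\frac12\mathcal C(I)_{ab}$, by the Hanson–Wright inequality [Ver].

From now on, kernel norms are taken over $\Theta'\times\Theta'$. In the Hilbert space $\bigoplus_\mu L^2(Q_\mu)$, write $(L_\mu(\theta)-1)_\mu=\phi(\theta)+\psi(\theta)$, where $\psi=(R_\mu)_\mu$. Let $k$ and $k_0$ be the inner product kernels of $\phi+\psi$ and of $\phi$. The kernel of $\psi$ is $r$. By (Q1) and (4.3),

$$k_0(\theta,\theta')=\tfrac12\big(\theta'^\top M_2(\theta)\theta'-\operatorname{Tr}M_2(\theta)\big)+O(1). \tag{4.4}$$

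For even $q$, Cauchy–Schwarz gives

$$\mathbb E\langle\phi(\theta),\psi(\theta')\rangle^q=\langle\mathbb E\phi^{\otimes q},\mathbb E\psi^{\otimes q}\rangle\le\|k_0\|_q^{q/2}\|r\|_q^{q/2},$$

where all expectations are restricted to $\Theta'$. Hence

$$\|k\|_q^{1/2}\le\|k_0\|_q^{1/2}+\|r\|_q^{1/2}. \tag{4.5}$$

In particular, $\|k\|_2\le C$.

**Lemma 4.2.** *Assume (Q) and (R). W.h.p. over $\theta$, we have $\|M-M_2\|_F=o(1)$, and the operator $\mathcal K_\theta(B)=\sum_\mu\mathbb E_\theta\,\xi_\mu B\xi_\mu$ has norm at most $\lambda+o(1)$.*

*Proof.* Let $F_\mu(y_\mu)$ take values in a Euclidean space, and let $F'_\nu$ be independent copies under $\mathbb Q$. Cauchy–Schwarz for the Hilbert–Schmidt inner product gives

$$\mathbb E_\pi\mathbf 1_{\Theta'}\Big|\sum_\mu\mathbb E_{\mathbb Q}R_\mu(\theta)F_\mu\Big|^2\le\|r\|_2\Big(\sum_{\mu,\nu}\mathbb E\langle F_\mu,F'_\nu\rangle^2\Big)^{1/2}. \tag{4.6}$$

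The same holds with $(L_\mu-1,k)$ in place of $(R_\mu,r)$. For $F_\mu=T_\mu$, the right side of (4.6) is at most $K\|r\|_2\to0$. This proves the first claim.

Now take $F_\mu=T_\mu\otimes T_\mu$, and use the version with $k$. By (R1), (R2) and (3.1), w.o.p. $|\langle T_\mu,T'_\nu\rangle|\le d^{-c/2}$. Therefore

$$\sum_{\mu,\nu}\mathbb E\langle T_\mu,T'_\nu\rangle^4\le d^{-c}K^2+o(1).$$

So $\sum_\mu\mathbb E_\theta T_\mu\otimes T_\mu$ is w.h.p. within $o(1)$ of $\mathcal K$ in Hilbert–Schmidt norm. Centering changes it by $\sum_\mu m_\mu\otimes m_\mu$, whose norm is at most $\|\sum_\mu m_\mu^2\|=o(1)$. ∎

## 5. Outlier analysis

*Proof of Theorem 1.2.* Since $s<1$ and $s^2\lambda<1$, Theorem 3.1 applies to the family $(sT_\mu)$ under $\mathbb Q$, for some constant $\delta>0$. There the means vanish, so $H_s=H^\circ\succ0$ w.o.p.

Now condition on a signal $\theta\in\Theta'$ satisfying Lemma 4.2. Theorem 3.1 applies under $\mathbb P_\theta$ as well, and

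$$H_s=H^\circ-sM .$$

By Section 4, $\|M\|_F\le K+o(1)$, and the top eigenvalue of $M$ is $\lambda+o(1)$. Let $w_1,\dots,w_d$ be an orthonormal eigenbasis of $M$, with $w_1$ a top eigenvector. These vectors are deterministic given $\theta$.

Put $v=(H^\circ)^{-1}w_1$. W.o.p., $|v|^2\le2+K/\delta$ and $|\langle w_i,v\rangle-\delta_{i1}|\le d^{-c/4}$ for all $i$. The indices $i\ne1$ contribute at most $d^{-c/4}\|M\|_F|v|=o(1)$ to $v^\top Mv$. Hence

$$v^\top H_sv=\langle w_1,v\rangle-s\,v^\top Mv=1-s\lambda+o(1).$$

This proves (i), with $\eta=\frac12(s\lambda-1)/(2+K/\delta)$.

For (ii), put $M_+=\sum_{\lambda_j\ge1}\lambda_ju_ju_j^\top$. By Lemmas 4.1 and 4.2, $s(M-M_+)$ has bounded Frobenius norm and top eigenvalue at most $s+o(1)<1$. Corollary 3.5 gives $H_s+sM_+\succ0$ w.o.p. Evaluating at $\hat v$ yields

$$\sum_{\lambda_j\ge1}\lambda_j\langle P_j^\top\hat v,\theta\rangle^2\ge\eta .$$

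Since $\sum_{\lambda_j\ge1}\lambda_j\le\sum_j\lambda_j^2\le K^2$, the sum has at most $K^2$ terms, and one of them has $\langle P_j^\top\hat v,\theta\rangle^2\ge\eta/K^2$. By (4.1), $|P_j^\top\hat v|^2\le K^2/d$. This proves (ii). ∎

## 6. Lower bounds

### 6.1. Failure of low-degree tests

*Proof of Theorem 1.3.* Let $\mathbb P'$ be the planted law with the prior conditioned on $\Theta'$. It suffices to show that $\mathrm{Adv}_D(\mathbb P')=O(1)$. Indeed, a strongly separating $\varphi$ can be normalized so that $\mathbb E_{\mathbb Q}\varphi=0$ and $\mathbb E_{\mathbb P}\varphi=1$, with both variances tending to zero. Then $\mathbb E_{\mathbb P'}\varphi\to1$ while $\|\varphi\|_{L^2(\mathbb Q)}\to0$.

Let $k_\mu=\mathbb E_{\mathbb Q}(L_\mu(\theta)-1)(L_\mu(\theta')-1)$, so that $k=\sum_\mu k_\mu$. As in [Kun], the Efron–Stein decomposition gives

$$\mathrm{Adv}_D(\mathbb P')^2=\sum_{|S|\le D}\mathbb E\prod_{\mu\in S}k_\mu\le\sum_{j\le D}\frac{\mathbb Ek^j}{j!}, \tag{6.1}$$

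where $\theta,\theta'$ are independent draws from the conditioned prior. The inequality holds because every product of the $k_\mu$ is a positive semidefinite kernel, and so has nonnegative mean.

Fix $\theta\in\Theta'$ and put $B=M_2(\theta)$. Then $\|B\|\le\lambda+o(1)$ by Lemma 4.1. We claim that for every $\lambda'>\lambda$ and every even $q\le D+1$,

$$\big\|\tfrac12(\theta'^\top B\theta'-\operatorname{Tr}B)\big\|_q\le C+\lambda'q/e,\qquad\theta'\sim\pi. \tag{6.2}$$

By Bernstein's inequality and (4.3), the diagonal terms contribute at most $C(\sqrt q+qd^{-0.45})$. It remains to consider $\Phi(x)=\sum_{a<b}B_{ab}x_ax_b$.

Suppose first that $x$ is Gaussian, and let $\lambda<\lambda_0<\lambda'$. The off-diagonal part of $B$ has norm at most $\lambda+o(1)$ and bounded Frobenius norm. The formula for the Laplace transform of a Gaussian quadratic form gives $\mathbb Ee^{\pm\Phi/\lambda_0}\le C$. Hence $\mathbb E\Phi^q\le Cq!\lambda_0^q$, and Stirling's formula gives (6.2).

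For a general prior, replace the coordinates by Gaussians one at a time. The case $q=2$ is immediate, so let $q\ge4$. Let $\mathfrak m$ be the largest $L^q$ norm of $\Phi$ among these hybrids. At coordinate $a$, write $\Phi=\Phi_0+x_aU$, where $\Phi_0$ and $U$ do not involve $x_a$. Then $\|x_aU\|_q\le Cq|Be_a|$. By convexity, $\|\Phi_0+tx_aU\|_q\le\mathfrak m$ for $t\in[0,1]$.

The first two moments of $x_a$ match, so Taylor's formula and Hölder's inequality bound the change in $\mathbb E\Phi^q$ by $Cq^6|Be_a|^3\mathfrak m^{q-3}$. Summing over $a$, and letting $g$ be standard Gaussian,

$$\mathfrak m^q\le\mathbb E\Phi(g)^q+Cq^6d^{-0.45}\mathfrak m^{q-3}.$$

For $q\le d^{1/15}+1$, the coefficient $Cq^6d^{-0.45}$ tends to zero. So $\mathfrak m\le\max(1,2^{1/q}\|\Phi(g)\|_q)$, and (6.2) follows.

Now combine (4.4), (4.5), (6.2) and the hypothesis on $r$. There is $\lambda''<1$ such that $\|k\|_q\le C+\lambda''q/e$ for all even $q\le D+1$. Bounding each odd moment by the next even one, we see that (6.1) is at most

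$$2\sum_{j\ge0}\frac{(C+\lambda''(j+1)/e)^j}{j!}<\infty .\qquad∎$$

### 6.2. Impossibility of weak recovery

*Proof of Theorem 1.4.* Fix a small $a<c/4$, and put $\epsilon=a/4$. Condition on a typical $\theta$. Since $\lambda<1$, Theorem 3.1 and Corollary 3.5 apply with $s=1$. They show that w.h.p.

$$H_1=H^\circ-M\succ0,\qquad\|H_1^{-1}\|\le Cd^\epsilon .$$

Let $B\in\mathcal B$. The isotropic bound, applied to the eigenvectors of $B$, gives $\operatorname{Tr}B(H^\circ)^{-1}=\operatorname{Tr}B+O(d^{1-c/4})$. Also

$$\|H_1^{-1}-(H^\circ)^{-1}\|_F=\|H_1^{-1}M(H^\circ)^{-1}\|_F\le Cd^{2\epsilon}.$$

Thus, under $\nu=\mathcal N(0,H_1^{-1})$, the form $\vartheta^\top B\vartheta$ has mean $\operatorname{Tr}B+o(d^{1-a})$ and variance $O(d^{1+2\epsilon})$. Each coordinate of $\vartheta$ has variance $O(d^\epsilon)$. So w.h.p. $\nu(\Sigma_a)\ge1/2$.

By conjugacy, the posterior density on $\Sigma_a$ is proportional to that of $\nu$, up to a factor $\exp(d^{1-a/2})$. Hence, for every unit vector $w$ and every fixed $\delta>0$,

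$$\mathbb P\big(\theta\in\Sigma_a,\ \langle w,\theta\rangle^2\ge\delta d\ \big|\ y\big)\le4\exp\big(d^{1-a/2}-\delta d^{1-a/4}/C\big)=o(1).$$

This bound holds on a high-probability event that depends only on the data, so we may take $w=\hat w$. Finally, $\pi(\Sigma_a)\to1$. ∎

## Appendix A. Proof of Corollary 1.6

### A.1. Nonlinear multi-view models

Let $\mathsf X\in\mathbb R^{d\times h}$ have as its $a$-th column the vector $x^{v(a)}/\sqrt{p_{v(a)}}$, placed in block $a$. Then $\mathsf X^\top\theta=V^\top x$. Set

$$t=0,\qquad T=\mathsf XF\mathsf X^\top-\mathsf D(F),\qquad\mathsf D(F)=\mathbb E_x\mathsf XF\mathsf X^\top,\qquad\Theta=\{\|V^\top V-I\|\le d^{-1/3}\}.$$

The $(a,a')$ block of $\mathsf D(F)$ is $\mathbf 1_{v(a)=v(a')}F_{aa'}I/p_{v(a)}$. By Jensen and Cauchy–Schwarz, $\mathbb E\|F\|^q\le C_q(1+\mathbb E[\ell|g|^{2q}])<\infty$.

**Condition (Q).** The variance formula for Gaussian quadratic forms gives (Q1).

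Expand $\ell$ in Hermite polynomials. The part of degree one vanishes, and the part of degree two is $\frac12\langle xx^\top-I,WFW^\top\rangle$. On the other hand, $\frac12\theta^\top T\theta=\frac12\langle xx^\top-I,VFV^\top\rangle$. On $\Theta$ we have

$$WFW^\top-VFV^\top=W\Delta W^\top,\qquad\|\Delta\|\le C\|F\|d^{-1/3}.$$

The part of degree $j$ contributes at most $\|W^\top W'\|^j$ times its squared norm to the kernel of one observation. Therefore

$$|r|\le CN\big(\|W^\top W'\|^3+d^{-2/3}\|W^\top W'\|^2\big).$$

On $\Theta\times\Theta$ we have $\|W^\top W'\|\le C\|V^\top V'\|$. Given $\theta$, the entries of $V^\top V'$ are sub-Gaussian at scale $d^{-1/2}$. So

$$\|r\|_q\le C(q^{3/2}d^{-1/2}+qd^{-2/3}).$$

This gives (Q2) and the stated degrees.

**Condition (R).** Since $\mathbb E\ell^2<\infty$, an $L^q$ norm under $\mathbb P_\theta$ is at most a constant times the $L^{2q}$ norm under $\mathbb Q$. In particular $\|m_\mu\|\le C/d$. We may therefore take

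$$Y=\|F\|\mathsf X\mathsf X^\top+C(1+\|F\|)I/d .$$

Then $\|\operatorname{Tr}Y\|_q\le C_q$ and $\|u^\top Yu\|_q\le C_q/d$. As $N\asymp d$, these bounds imply (R1)–(R3). Finally, $F\succeq-I$, and w.o.p. $\mathsf X^\top\mathsf X=I+O(d^{-1/2+\epsilon})$. This gives the lower bound on $T$.

**The threshold.** Consider the matrices with blocks $b_{aa'}I$, where $b_{aa'}=0$ unless $v(a)=v(a')$. By rotational invariance, $\mathcal K$ preserves this space. The space contains $I$, so it determines $\|\mathcal K\|$. Since $\mathsf X^\top\mathsf X\to I$, the restriction of $\mathcal K$ converges to the stated map.

**Conjugacy.** In the Gaussian case, $\log\ell(\omega,z)=\frac12z^\top f(F)z$ plus a function of $\omega$. Also $I+T\succeq\frac\delta2I$ w.o.p. Choose $\mathcal B$ so that $V^\top V=I+O(d^{-a})$ on $\Sigma_a$, where $V=V(\vartheta)$.

We have $f(\mathsf XF\mathsf X^\top)=\mathsf XF(I+\mathsf X^\top\mathsf XF)^{-1}\mathsf X^\top$, and w.o.p. $\|\sum_\mu\mathsf X_\mu\mathsf X_\mu^\top\|\le d^\epsilon$. Apply (3.3) with $\xi=\mathsf XF\mathsf X^\top$ and $m=-\mathsf D(F)$. Uniformly on $\Sigma_a$, this gives

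$$\vartheta^\top(I-H_1)\vartheta=\sum_\mu x_\mu^\top Vf(F_\mu)V^\top x_\mu-\sum_\mu\langle F_\mu,V^\top V\rangle+O(d^{1/2+2\epsilon}).$$

Replacing $V$ by $W$ changes the right side by $O(d^{1-a+\epsilon})$. After this replacement, the first sum is twice the log-likelihood up to a constant, and the second sum is constant.

### A.2. Multi-view Wigner models

For $\mu=(i,j,l)$, put

$$\mathsf A_\mu=n^{-1/2}(e_ie_j^\top+e_je_i^\top)\otimes A_l,\qquad b_\mu=\tfrac12\theta^\top\mathsf A_\mu\theta,\qquad\bar b_\mu=\mathbb E_\pi b_\mu^2 .$$

Then $L_\mu=\exp(b_\mu y_\mu-b_\mu^2/2)$. Take $T_\mu=y_\mu\mathsf A_\mu$, $t_\mu=\frac12\bar b_\mu(y_\mu^2-1)$ and $\Theta=\{\|\theta\|_\infty\le\log d\}$.

Condition (Q1) is immediate. Condition (R) holds with $c=1/2$ and

$$Y_\mu=C|z_\mu|n^{-1/2}(e_ie_i^\top+e_je_j^\top)\otimes I_h .$$

The Hermite expansion of $L_\mu$ gives

$$r=\tfrac12\sum_\mu(b_\mu^2-\bar b_\mu)(b_\mu'^2-\bar b_\mu)+O(n^{-1}\log^{12}d).$$

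Each summand is centered and has $L^q$ norm at most $Cq^4/n^2$. Partition the indices into $O(n)$ matchings. Within a matching the summands are independent, so the Marcinkiewicz–Zygmund inequality gives $\|r\|_q\le Cq^{9/2}n^{-1/2}$. This gives (Q2) and the stated degree. The threshold follows from

$$\mathcal K(I_n\otimes b)=\tfrac{n-1}nI_n\otimes\sum_lA_lbA_l .$$

For conjugacy, note that w.o.p. $\max_\mu\|T_\mu\|\le d^{-1/2+\epsilon}$ and

$$I-H_1=\sum_\mu T_\mu-I_n\otimes\sum_lA_l^2+O(d^{-1/2+\epsilon}).$$

Choose $\mathcal B$ so that $\frac1n\sum_i\vartheta_i\vartheta_i^\top=I+O(d^{-a})$ on $\Sigma_a$. Then $\sum_\mu b_\mu(\vartheta)^2$ and $\vartheta^\top(I_n\otimes\sum_lA_l^2)\vartheta$ both vary by $O(d^{1-a})$ on $\Sigma_a$, as required. ∎

## Appendix B. Proof of Theorem 1.5

Take $\Theta$ to be the whole space. Let $x_v$ denote the overlap of block $v$, and let $\mathsf G_j$ be the orthonormal Gegenbauer polynomials in dimension $d_v$. Decompose $L_\mu(\theta)-1$ into products of spherical harmonics in the blocks. By the Funk–Hecke formula and Mercer's theorem, different components are orthogonal in $L^2(Q_\mu)$, and

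$$k=\sum_{\mathbf j}a_{\mathbf j}\mathsf G_{\mathbf j},\qquad\mathsf G_{\mathbf j}=\prod_v\mathsf G_{j_v}(x_v),\qquad a_{\mathbf j}\ge0 .$$

Only even $|\mathbf j|=\sum_vj_v$ occur. Any product of the kernels $\mathsf G_{\mathbf j}$ and $x_v$ is positive semidefinite, and so has nonnegative mean.

The identity in (6.1) becomes $\mathrm{Adv}_D^2=\sum_{q\le D}\binom NqN^{-q}\mathbb Ek^q$. The hypothesis therefore gives $\limsup_d\mathbb Ek^q\le Cq!$ for every $q$.

**Fixed degrees.** For fixed $\mathbf j$ and even $q$, positivity gives $\mathbb Ek^q\ge a_{\mathbf j}^q\,\mathbb E\mathsf G_{\mathbf j}^q$. As $d\to\infty$, the moments of $\mathsf G_{\mathbf j}$ converge to those of a product of Hermite polynomials in independent Gaussians. That product has $L^q$ norm at least $c_{\mathbf j}q^{|\mathbf j|/2}$ for large $q$. Hence

$$\limsup_da_{\mathbf j}\le C_{\mathbf j}\,q^{1-|\mathbf j|/2}.$$

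Letting $q\to\infty$ shows that $a_{\mathbf j}\to0$ whenever $|\mathbf j|\ge4$.

**Large degrees.** The three-term recurrence gives, for $j\ge1$,

$$\mathbb E[x_v^2\mathsf G_j(x_v)^2]\ge\frac{j(j+d_v-3)}{(2j+d_v-2)(2j+d_v-4)}\ge\frac{\min(j,d)}{Cd}.$$

Using positivity again,

$$\sum_{\mathbf j}a_{\mathbf j}^2\min(|\mathbf j|,d)\le C\sum_v\mathbb E[k^2\,d\,x_v^2]\le C\|k\|_4^2\le C .$$

Together with the previous paragraph, this shows that $k_{\ge4}=\sum_{|\mathbf j|\ge4}a_{\mathbf j}\mathsf G_{\mathbf j}$ tends to zero in $L^2$. Its even moments are at most those of $k$. So it tends to zero in every $L^q$.

**The score.** Let $t_\mu$ be the component of degree zero. Let $\bar\theta$ have blocks $\sqrt{d_v}\,\theta^v/|\theta^v|$. The component of degree two has the form $\frac12\bar\theta^\top T_\mu\bar\theta$, where $T_\mu$ is symmetric with traceless diagonal blocks.

Comparing kernels shows that $\sum_\mu\mathbb Et_\mu^2=a_{\mathbf 0}$, and that $\mathcal C$ acts on each block of such matrices as a scalar of size $O(a_{\mathbf j}/d)$, for the corresponding $|\mathbf j|=2$. Since $a_{\mathbf j}\le\|k\|_2\le C$, this proves (Q1).

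Put $\varrho_{\mathbf j}(\theta)=\prod_v(|\theta^v|/\sqrt{d_v})^{j_v}$. The remainder kernel is

$$r=k_{\ge4}+\sum_{|\mathbf j|=2}a_{\mathbf j}(1-\varrho_{\mathbf j}(\theta))(1-\varrho_{\mathbf j}(\theta'))\mathsf G_{\mathbf j},$$

which tends to zero in every $L^q$. This proves (Q2). Changing $N$ to $\lceil\alpha N\rceil$ multiplies all the sums in (Q) by a bounded factor. ∎
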